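\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\cliquecol}{\textsc{Clique Coloring}}

\title{Optimal Inapproximability of Clique Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

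\begin{document}
\maketitle

\begin{abstract}
In a clique coloring of a graph, every maximal clique with at least two vertices
receives at least two colors. A greedy algorithm finds such a coloring of any
$n$-vertex graph with $O(\sqrt n)$ colors. We show that this is essentially the best
one can do, even on graphs for which two colors suffice. For every $\eps>0$, it is
$\Sigma_2^p$-hard to distinguish $2$-clique colorable graphs from graphs that need more
than $n^{1/2-\eps}$ colors, and it is $\NP$-hard to find a clique coloring of a
$2$-clique colorable graph with $n^{1/2-\eps}$ colors. Under the randomized Exponential
Time Hypothesis, both tasks remain out of reach of polynomial time with
$\sqrt n/(\log n)^{c}$ colors, for some constant $c$. The proofs do not use the PCP
theorem.
\end{abstract}

\section{Introduction}

Many coloring problems ask us to keep a family of vertex sets from being monochromatic.
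In \cliquecol, which goes back to Duffus et al.~\cite{DSSW}, this family consists of the
maximal cliques of a graph $G$ that have at least two vertices. The least number of colors
needed is the \emph{clique chromatic number} $\chi_c(G)$. On triangle-free graphs it equals
the chromatic number, but in general it can be far smaller. For example, a graph with a
universal vertex needs at most two colors.

A graph may have exponentially many maximal cliques, and this is reflected in the
complexity of the problem. Bacs\'o et al.~\cite{BGGPS} proved that merely verifying a
clique coloring is $\mathsf{coNP}$-complete. Marx~\cite{Marx} showed that deciding
$\chi_c(G)\le \ell$ is $\Sigma_2^p$-complete for each fixed $\ell\ge2$. For $\ell=2$ this
holds on perfect graphs~\cite{Defossez} and even on weakly chordal graphs~\cite{MMF}.

Among the known positive results, Cochefert and Kratsch~\cite{CK} compute $\chi_c$ in time
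$2^n n^{O(1)}$. Jaffke, Lima, and Philip~\cite{JLP} gave an algorithm parameterized by
treewidth that is optimal under the Strong Exponential Time Hypothesis, and an
$\mathsf{XP}$ algorithm parameterized by clique-width. To get polynomial time on all graphs,
one has to allow more colors than necessary. A greedy procedure due to Kotlov
(see~\cite{BGGPS}) uses about $2\sqrt n$ colors, and a greedy proper coloring uses
$\Delta+1$, where $\Delta$ is the maximum degree. Joret et al.~\cite{JMRS} proved that
$\chi_c(G)=O(\sqrt{n/\log n})$ and $\chi_c(G)=O(\Delta/\log\Delta)$, and that both bounds
are tight. None of these guarantees improves when $\chi_c(G)$ is small.

We ask whether any efficient algorithm can take advantage of a small clique chromatic
number. Lower bounds for coloring graphs of large girth~\cite{EHK} carry over to
\cliquecol. However, they say nothing about $2$-clique colorable graphs, since the
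triangle-free ones are bipartite. For other coloring problems, the hardness that is known
for instances with a constant optimum is far from what algorithms achieve. It is $\NP$-hard
to use any constant number of colors on $2$-colorable hypergraphs~\cite{DRS} and, by a
recent preprint, on $3$-colorable graphs~\cite{OpenAI}. For $2$-colorable hypergraphs,
$2^{(\log n)^{\Omega(1)}}$ colors is quasi-$\NP$-hard~\cite{KS}. The optimal factor
$n^{1-\eps}$ for the chromatic number~\cite{Zuckerman} is obtained on instances whose optimum
grows with $n$.

Our first main result (Corollary~\ref{cor:main}) determines the approximation exponent of
\cliquecol, and does so with the smallest possible optimum. For every $\eps>0$, it is
$\Sigma_2^p$-hard under deterministic reductions to distinguish
\[
  \chi_c(G)\le 2 \qquad\text{from}\qquad \chi_c(G)>n^{1/2-\eps}.
\]
Moreover, unless $\PP=\NP$, no polynomial-time algorithm colors $2$-clique colorable graphs
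with $O(n^{1/2-\eps})$ colors. An oracle for $\NP$ does not help unless the polynomial
hierarchy collapses. The same statements hold with $\Delta^{1-\eps}$ in place of
$n^{1/2-\eps}$, so both greedy algorithms have the optimal exponent.

Our second main result (Theorem~\ref{thm:eth}) reduces the remaining gap to a
polylogarithmic factor. Assuming the randomized Exponential Time Hypothesis (\ETH), there is
a constant $c$ such that no polynomial-time algorithm colors $2$-clique colorable graphs
with $\sqrt n/(\log n)^c$ colors. Thus, knowing that two colors suffice saves at most a
polylogarithmic factor over the number of colors that suffices for every graph.

The reductions are elementary, and they build on several earlier ideas. As in Marx's
proof~\cite{Marx}, cliques represent truth assignments and extra vertices destroy the
maximality of the unwanted ones. We add these vertices in adjacent pairs, as is done
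in~\cite{JLP}. Protecting a witness by an erasure code goes back to~\cite{GHLP,KumarSiv},
and Umans~\cite{Umans} used codes and dispersers to obtain gaps at the second level of the
polynomial hierarchy. Placing complete multipartite graphs on the lines of a geometry is
familiar from Ramsey theory, see e.g.~\cite{DR}. The algebraic tools that we borrow are
credited where they appear.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:reduction} we reduce both
results to the construction of two combinatorial objects. We construct them
deterministically in Section~\ref{sec:det}, which gives the first result, and at random in
Section~\ref{sec:eth}, which gives the second.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$, and logarithms are to base two. The \emph{density} of a subset
$X$ of a finite set $\Omega$ is $|X|/|\Omega|$.

\paragraph*{Formulas.}
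We reduce from Boolean formulas $\varphi(x,y)$ with two groups of variables. Throughout,
$N\ge1$ is the number of variables in $x$, and $|\varphi|\ge N$ is the length of $\varphi$.
A string $x\in\{0,1\}^N$ is \emph{good} if $\varphi(x,y)$ is false for every $y$, and
\emph{bad} otherwise. Deciding whether a good string exists is
$\Sigma_2^p$-complete~\cite{Stockmeyer,Wrathall}. If $\varphi=\neg\psi(x)$ has no
$y$-variables, then the good strings are the satisfying assignments of $\psi$.

\paragraph*{Exponential Time Hypothesis.}
The following assumption is only needed in Section~\ref{sec:eth}.
\begin{conjecture}[Randomized \ETH, see~\cite{IP,DHMTW}]
For some $\delta>0$, no randomized algorithm with error probability at most $1/3$ solves
\textsc{$3$-SAT} on $N$ variables in time $O(2^{\delta N})$.
\end{conjecture}

\subsection{Finite Fields}
The field $\F_{2^N}$ can be constructed deterministically in time $N^{O(1)}$~\cite{Shoup},
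and the roots of a nonzero polynomial of degree at most $\rho$ over it can be found
deterministically in time $(N\rho)^{O(1)}$~\cite{Berlekamp}. We identify $\{0,1\}^N$ with
$\F_{2^N}$ by fixing a basis over $\F_2$. For $\rho\ge1$, let
\[
  \mu_\rho(x)=(1,x,x^2,\dots,x^\rho)\in\F_{2^N}^{\rho+1}\cong\F_2^{N(\rho+1)}.
\]
A subspace of small dimension contains few of these vectors. This is what will keep our
lists of candidates short. Vectors of this kind are combined with small-bias spaces in a
similar way in~\cite{NN,Raz}.

\begin{lemma}\label{lem:curve}
Given a basis of an $\F_2$-subspace $U\subseteq\F_2^{N(\rho+1)}$ of dimension at most $\rho$,
one can compute in time $(N\rho)^{O(1)}$ a list of at most $\rho$ strings that contains every
$x$ with $\mu_\rho(x)\in U$.
\end{lemma}
\begin{proof}
View the basis as at most $\rho$ vectors in $\F_{2^N}^{\rho+1}$, and compute a nonzero vector
$(a_0,\dots,a_\rho)$ over $\F_{2^N}$ that is orthogonal to all of them. It is orthogonal to
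all of $U$. Hence every $x$ with $\mu_\rho(x)\in U$ is a root of $\sum_i a_iX^i$, and we
output the roots of this polynomial.
\end{proof}

\subsection{Colorings}
Graphs are finite and simple. We denote by $n$ and $\Delta$ the number of vertices and the
maximum degree of the graph at hand. A \emph{clique coloring} is a vertex coloring in which
no inclusion-wise maximal clique of size at least two is monochromatic. The graphs in our
reductions have no isolated vertices, so the restriction on the size plays no role for them.
For completeness, we recall the algorithm that our lower bounds match.

\begin{proposition}[Kotlov, see~\cite{BGGPS}]
A clique coloring with fewer than $2\sqrt n+2$ colors can be found in polynomial time.
\end{proposition}
\begin{proof}
While some uncolored vertex $v$ has at least $\sqrt n$ uncolored neighbors, give these
neighbors one new color and give $v$ color $0$. This happens fewer than $\sqrt n$ times.
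Then color the remaining vertices properly with at most $\lceil\sqrt n\,\rceil$ further
colors. Each color class is an independent set or has a common neighbor outside of it.
\end{proof}

\section{The Reduction}\label{sec:reduction}

This section contains the part of the construction that is common to both results. We begin
with an informal description.

The graph is built on a set $P$ of \emph{points}. Each string $x\in\{0,1\}^N$ is encoded by a
$2$-coloring $\gamma_x$ of $P$. The encoding is such that, from a few points, a decoder can
compute a short list containing every $x$ that gives these points the same color. We cover
$P$ by complete multipartite graphs, called \emph{blocks}, each of size roughly at most
$\sqrt{|P|}$. Choosing one point from each part of a block gives a clique, and we read this
clique as a message. Its first points are the input of the decoder. The remaining points
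spell out a proof that all strings on the decoder's list are bad. Additional vertices ensure
that the clique is maximal exactly when this proof is correct.

If $x$ is good, then no correct proof has $x$ on its list, so no maximal clique is
monochromatic under $\gamma_x$. Conversely, the blocks are arranged so that every set of
somewhat more than $\sqrt{|P|}$ points is well spread over some block, where it can spell out
any proof. If such a set is monochromatic in a clique coloring, then no correct proof can
exist, and so the list contains a good string.

Since blocks overlap, there are also cliques that are not contained in a block. We arrange
that all of them are smaller than the intended ones, and then make all small cliques
non-maximal.

\subsection{Codes and Layouts}
Points are binary strings of a common length, so that they can be given to a circuit.

\begin{definition}[Code]
A \emph{code} on $P$ of \emph{arity} $H$ and \emph{cost} $\tau$ consists of maps
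$\gamma_x\colon P\to\F_2$, one for each $x\in\{0,1\}^N$, and a Boolean circuit with at most
$\tau$ gates (inputs and outputs included), called the \emph{decoder}. Given a tuple
$z\in P^H$, the decoder outputs one bit and a list of strings in $\{0,1\}^N$. We call $z$
\emph{decodable} if the bit is $1$. We require that the list of a decodable tuple $z$
contains every $x$ such that $\gamma_x$ is constant on $z$.
\end{definition}

The list may contain other strings as well, so it can be padded to a fixed length.

\begin{definition}[Layout]
Let $\F$ be a finite field. A \emph{layout} on $P$ over $\F$ of \emph{degree} $D$ is an
indexed family of subsets of $P$, called \emph{regions}, together with a map
$\pi_R\colon R\to\F^6$ for each region $R$. We require that each point lies in at most $D$
regions, and that any two regions have at most one point in common.
\end{definition}

\subsection{Blocks}
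We obtain the blocks by copying a fixed structure on $\F^6$ into every region. Let
$r=|\F|$, and let $s\ge2$ be an integer with $r\ge2s$.

For $\beta\in\F$, let $\bar\beta=(1,\beta,\dots,\beta^5)$. Any six of these vectors are
linearly independent. Choose $\lfloor r/2\rfloor$ disjoint pairs $\{\beta_i,\beta_i'\}$ of
elements of $\F$, and let $\Pi_i$ be the plane spanned by $\bar\beta_i$ and $\bar\beta_i'$. A
\emph{panel} is a coset of some $\Pi_i$. It is the union of $r$ parallel lines with direction
$\bar\beta_i$. We distribute these lines as evenly as possible among $2s$ \emph{cells},
indexed by $[s]\times\{0,1\}$. Each cell receives at least
$\lfloor r/(2s)\rfloor\ge r/(4s)$ lines.

\begin{lemma}\label{lem:panels}
The panels have the following properties.
\begin{enumerate}
\item Two distinct elements of $\F^6$ lie in at most one common panel. If each pair among
three distinct elements lies in a common panel, then these three panels coincide.
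\item If $X\subseteq\F^6$ has density at least $\delta$ and $r\ge120s/\delta$, then for at
least half of the panels, $X$ meets all cells of the panel.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of any two or three distinct planes $\Pi_i$ is direct. This gives the first statement
of~(i). For the second, the differences of the three elements are nonzero vectors that sum to
zero, and each lies in one of the planes. By directness, no plane contains exactly one of
them. So all three lie in the same plane, and the panels coincide.

For (ii), let $\eta\ge\delta$ be the density of $X$ and let $g=\mathbf 1_X-\eta$. Let $g_i(u)$
be the average of $g$ over the line $u+\F\bar\beta_i$. The characters of $\F^6$ are the maps
$u\mapsto\chi(\xi\cdot u)$ for $\xi\in\F^6$, where $\chi$ is a fixed nontrivial additive
character of $\F$. Passing from $g$ to $g_i$ keeps the Fourier coefficient at $\xi$ if
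$\xi\cdot\bar\beta_i=0$, and sets it to zero otherwise. The coefficient of $g$ at $0$ vanishes,
and a nonzero $\xi$ is orthogonal to at most five of the vectors $\bar\beta_i$. By Parseval's
identity, for uniformly random $i$ and $u$,
\[
  \mathbb E\big[g_i(u)^2\big]\le\frac{5}{\lfloor r/2\rfloor}\,\mathbb E\big[g(u)^2\big]
  \le\frac{15\eta}{r}.
\]
If the line misses $X$, then $g_i(u)^2=\eta^2$. So a random line of a random panel misses $X$
with probability at most $15/(\delta r)$. If $X$ misses a cell of a panel, then it misses at
least a $1/(4s)$ fraction of the lines of that panel. The fraction of such panels is therefore
at most $60s/(\delta r)\le1/2$.
\end{proof}

\begin{definition}[Block]
Given a layout over $\F$, a \emph{block} is a nonempty set $B=\pi_R^{-1}(\Gamma)$, indexed by a
region $R$ and a panel $\Gamma$. If $\pi_R(v)$ lies in the cell $(j,\sigma)$ of $\Gamma$, then
$v$ has \emph{role} $j$ and \emph{sign} $\sigma$ in $B$. A set $S\subseteq P$ \emph{fills} $B$
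if $S\cap B$ contains a point for each of the $2s$ combinations of role and sign. A
\emph{transversal} of $B$ is a subset of $B$ with exactly one point of each role.
\end{definition}

\subsection{The Graph}

\begin{proposition}\label{prop:graph}
There is an absolute integer constant $c_1\ge1$ with the following property. Suppose we are
given a formula $\varphi$, the decoder of a code on $P$ of arity $H$ and cost $\tau$, and a
layout on $P$ of degree $D\ge1$ over a field with $r$ elements whose regions have size at most
$L$. Let $s$ satisfy
\[
  s>D^2,\qquad s\ge c_1\tau|\varphi|,\qquad r\ge2s.
\]
In time polynomial in $|P|$, $D$, and $r$, we can construct a graph $G$ with
$P\subseteq V(G)$, $n\le2Drs|P|$, and $2(s-1)\le\Delta\le2DrsL$, such that the following hold.
\begin{enumerate}
\item If $\varphi$ has a good string, then $\chi_c(G)\le2$.
\item Let $S\subseteq P$ be monochromatic in some clique coloring of $G$, and suppose that $S$
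fills a block $B$. Let $z=(z_1,\dots,z_H)$ be a decodable tuple such that each $z_j$ lies in
$S\cap B$ and has role $j$. Then the list of $z$ contains a good string.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the circuit that runs the decoder on $z$ and feeds each string on the list into its
own copy of $\varphi$, with new inputs for $y$. It accepts if $z$ is decodable and all copies
evaluate to true. This circuit has $O(\tau|\varphi|)$ gates. By introducing a variable for each
gate, we obtain a CNF formula $\theta$ whose variables are the bits of $z$ and some
\emph{auxiliary} variables. An assignment of the bits of $z\in P^H$ extends to a satisfying
assignment of $\theta$ if and only if $z$ is decodable and all strings on its list are bad.
Since $H\le\tau$, we can choose $c_1$ so that $\theta$ has at most $s$ clauses and at most
$s-H$ auxiliary variables.

In each block, we let points give values to variables. A point of role $j\le H$ assigns its own
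bits to the bits of $z_j$. A point of role $H+i$ assigns its sign to the $i$th auxiliary
variable, if there is one. In this way, each transversal defines an assignment of all
variables of $\theta$.

\medskip\noindent\emph{Base graph.}
Let $G_0$ be the graph on $P$ in which two points are adjacent if they have different roles in
some block that contains both.

\begin{claim}\label{claim:cliques}
The endpoints of each edge of $G_0$ lie in exactly one common block. Every clique of $G_0$
with at least $s$ points is a transversal of a block.
\end{claim}
\begin{claimproof}
Two adjacent points lie in a unique common region $R$, and they have distinct images under
$\pi_R$. So the first statement follows from Lemma~\ref{lem:panels}(i).

Let $C$ be a clique with $|C|\ge s>D^2$, and let $v\in C$. The at most $D$ regions through $v$
cover $C$, so one of them, say $R$, contains at least $D+1$ points of $C$. A point $w\notin R$
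has at most $D$ neighbors in $R$, because each region through $w$ meets $R$ at most once. Hence
$C\subseteq R$, and each edge of $C$ lies in a block of $R$. By Lemma~\ref{lem:panels}(i), any
two edges of $C$ with a common endpoint lie in the same block. So $C$ is contained in one
block. Its points have distinct roles there, and thus $C$ is a transversal.
\end{claimproof}

\noindent\emph{Guards.}
For an edge $vw$ of $G_0$, let $\partial(v,w)\in[s-1]$ be the role of $w$ minus the role of
$v$, modulo $s$, in the block that contains both. We define two kinds of subsets of $P$.
\begin{itemize}
\item For each $v\in P$ and $j\in[s-1]$, the set $W_{v,j}$ consists of $v$ and all neighbors
$w$ of $v$ in $G_0$ with $\partial(v,w)\ne j$.
\item For each block $B$ and each clause $\kappa$ of $\theta$, the set $W_{B,\kappa}$ consists
of the points of $B$ that do not make any literal of $\kappa$ true.
\end{itemize}
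We obtain $G$ from $G_0$ by adding, for each of these sets $W$, two adjacent vertices whose
other neighbors are exactly the points of $W$. We call them the \emph{guards} of $W$.

\begin{claim}\label{claim:maximal}
A set $C\subseteq P$ is a maximal clique of $G$ if and only if it is a transversal of a block
and its assignment satisfies $\theta$.
\end{claim}
\begin{claimproof}
Let $C$ be a nonempty clique of $G_0$ with fewer than $s$ points, and let $v\in C$. Then
$\partial(v,\cdot)$ takes at most $s-2$ values on $C\setminus\{v\}$. So $C\subseteq W_{v,j}$ for
some $j$, and $C$ is not maximal in $G$.

By Claim~\ref{claim:cliques}, it remains to consider a transversal $C$ of a block $B$. By the
same claim, $C$ is a maximal clique of $G_0$. It is not contained in any $W_{v,j}$. Indeed, if
$v\in C$, then $C$ has a point $w$ with $\partial(v,w)=j$, and if $v\notin C$, then $v$ is not
adjacent to all of $C$. Since $s\ge2$, no block other than $B$ contains $C$. Finally,
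$C\subseteq W_{B,\kappa}$ if and only if the assignment of $C$ falsifies $\kappa$.
\end{claimproof}

To prove (i), let $x$ be good. Color $P$ by $\gamma_x$, and give the two guards of each set
different colors. A maximal clique that contains one guard of a set contains the other one, so
it is not monochromatic. By Claim~\ref{claim:maximal}, any other maximal clique is a transversal
that satisfies $\theta$. Its points of roles $1,\dots,H$ then form a decodable tuple whose list
contains only bad strings. Since $x$ is not on this list, $\gamma_x$ is not constant on the
tuple.

To prove (ii), suppose that all strings on the list of $z$ are bad. Then the bits of $z$ extend
to a satisfying assignment of $\theta$. As $S$ fills $B$, we can choose for each role $j>H$ a
point of $S\cap B$ with the sign that this assignment requires. Together with $z_1,\dots,z_H$,
these points form a transversal contained in $S$. By Claim~\ref{claim:maximal}, it is a
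monochromatic maximal clique, a contradiction.

It remains to count. Each point lies in at most $Dr/2$ blocks, so
$n\le|P|(1+2s+Drs)\le2Drs|P|$. Closed neighborhoods in $G_0$ have size at most $DL$. Hence a
point has degree at most $DL+2sDL+Drs\le2DrsL$ in $G$, and a guard has degree at most $DL+1$.
Each point $v$ is adjacent to the $2(s-1)$ guards of the sets $W_{v,j}$. The bound on the
running time is immediate, since $\tau,|\varphi|,s\le r$.
\end{proof}

\section{Hardness for the Second Level}\label{sec:det}

We now construct a code and a layout deterministically. Let $k\ge2$ be a constant, which will
depend on $\eps$, and let $q>k$ be a large prime. The points are the polynomials
\[
  f=f_0+f_1X+\dots+f_{k-1}X^{k-1}\in\F_q[X],
\]
written as lists of coefficients, so $|P|=q^k$. Our aim is to lose only a factor $q^{O(1)}$
relative to $\sqrt{|P|}$, with an exponent that does not depend on $k$.

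We say that a tuple of points \emph{branches at $d$} if its points agree in all coefficients of
degree greater than $d$ and have pairwise distinct coefficients of degree $d$. In
Section~\ref{sec:code} we give a code that decodes branching tuples of slightly more than
$\sqrt q$ points. In Section~\ref{sec:layout} we give a layout in which every large set fills a
block and contains such a tuple inside this block.

\subsection{The Code}\label{sec:code}
The color of a point will be a sum of $k$ bits, one for each coefficient. Each summand comes from
the small-bias space of Alon et al.~\cite{AGHP}. For a tuple that branches at $d$, the summands
above $d$ are constant. We have no control over the summands below $d$. We therefore let them
depend on so few unknowns that they cannot hide the $d$th summand from the decoder.

\begin{lemma}\label{lem:code}
There is an absolute integer constant $c_2\ge1$ such that the following holds for each $k\ge2$.
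If $q\ge(N+1)^{4k^2}$ is a prime that is sufficiently large in terms of $k$, then there is a code
on $P$ of arity $2\le H\le q^{1/2+1/(3k)}$ and cost at most $q^{c_2}$ in which every branching
tuple is decodable. Its decoder can be constructed in time $q^{O(1)}$.
\end{lemma}
\begin{proof}
Choose $b$ with $4^{b-1}<q\le4^b$, and fix an injection $a\mapsto(a',a'')$ from $\F_q$ to
$\F_{2^b}^2$. For $a\in\F_q$ and a binary vector $w=(w_0,\dots,w_{M-1})$, let
\[
  \langle w,a\rangle=\Tr\Big(a''\sum_{i<M}w_i\,(a')^i\Big),
\]
where $\Tr\colon\F_{2^b}\to\F_2$ is the trace. This expression is linear in $w$.

\begin{claim}\label{claim:bias}
If $A\subseteq\F_q$ and $|A|>2^bM$, then the space of all $w\in\F_2^M$ with
$\langle w,a\rangle=0$ for every $a\in A$ has dimension at most $b-1$.
\end{claim}
\begin{claimproof}
Suppose that this space has a subspace $U$ of dimension $b$. The expression
$\langle w,a\rangle$ makes sense for all pairs $(a',a'')\in\F_{2^b}^2$. For $w\ne0$, the sum of
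$(-1)^{\langle w,a\rangle}$ over all pairs is $2^b$ times the number of roots of $\sum_iw_iX^i$
in $\F_{2^b}$, so it is at most $2^b(M-1)$. The number of pairs on which all $w\in U$ vanish is
therefore
\[
  2^{-b}\sum_{w\in U}\ \sum_{(a',a'')}(-1)^{\langle w,a\rangle}
  \le2^{-b}\big(4^b+2^b\cdot2^b(M-1)\big)=2^bM,
\]
a contradiction.
\end{claimproof}

For $0\le d<k$, let $\rho_d=(b+1)(N+1)^d-1$ and $N_d=N(\rho_d+1)$. Summing the geometric series
gives
\begin{equation}\label{eq:rho}
  \rho_d=b+\sum_{e<d}N_e.
\end{equation}
We define
\[
  \gamma_x(f)=\sum_{d<k}\langle\mu_{\rho_d}(x),f_d\rangle
  \qquad\text{and}\qquad H=2^bN_{k-1}+1.
\]
For large $q$ we have $H\le2\sqrt q\,(b+1)\,q^{1/(4k)}+1\le q^{1/2+1/(3k)}$.

The decoder declares a tuple decodable if it branches at some $d$. In that case, it computes the
space $U$ of all $(w^0,\dots,w^d,\sigma)\in\F_2^{N_0}\times\dots\times\F_2^{N_d}\times\F_2$ such
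that
\[
  \sum_{e\le d}\langle w^e,f_e\rangle=\sigma\qquad\text{for every point $f$ of the tuple.}
\]
The tuple has $H>2^bN_d$ distinct coefficients of degree $d$. By Claim~\ref{claim:bias}, the
vectors of $U$ in which $w^0,\dots,w^{d-1}$ and $\sigma$ are zero form a space of dimension at
most $b-1$. By~\eqref{eq:rho}, it follows that $\dim U\le\rho_d$. The decoder applies
Lemma~\ref{lem:curve} to the projection of $U$ onto $w^d$ and outputs the resulting list.

Suppose that $\gamma_x$ is constant on the tuple. Since the points agree above degree $d$, we have
$(\mu_{\rho_0}(x),\dots,\mu_{\rho_d}(x),\sigma)\in U$ for some $\sigma$. So $x$ is on the list, as
required.

For large $q$, each of $k$, $H$, and $\sum_eN_e$ is at most $q$. Hence the decoding algorithm runs
in time $q^{O(1)}$, with an exponent that is independent of $k$. The standard simulation of
algorithms by circuits gives the decoder.
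\end{proof}

\subsection{The Layout}\label{sec:layout}
Our regions will be defined by prescribing the first derivatives of a point at some
$\alpha\in\F_q$, and the maps $\pi_R$ will record the next few derivatives. The analysis rests on
the following lemma. It is a variant of the expansion theorem of Kalev and Ta-Shma~\cite{KT}, and
we follow their argument, which in turn uses ideas of Kopparty~\cite{Kopparty}.

\begin{lemma}\label{lem:jets}
For all $k\ge2$ and $t\ge1$, there is a $\delta>0$ such that the following holds for all
sufficiently large primes $q$. If $A\subseteq\F_q$ has size $\lfloor q/k\rfloor$ and
$S\subseteq P$ has size greater than $q^{t+2}$, then
\[
  J=\big\{(\alpha,f(\alpha),f'(\alpha),\dots,f^{(t-1)}(\alpha)) \bigm| \alpha\in A,\ f\in S\big\}
\]
has density at least $\delta$ in $A\times\F_q^t$.
\end{lemma}
\begin{proof}
Let $a=\lfloor|A|/(k(t+1))\rfloor$. For large $q$ we have $a\ge q/(2k^2(t+1))$, so it suffices to
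show that $|J|\ge a^{t+1}$. Suppose not. By linear algebra, some nonzero polynomial
$Q(X,Y_0,\dots,Y_{t-1})$ of degree less than $a$ in each variable vanishes on $J$.

Write $Q[f]=Q(X,f,f',\dots,f^{(t-1)})\in\F_q[X]$. This polynomial has degree at most
$(a-1)(1+t(k-1))<|A|$, and the same bound holds for all partial derivatives of $Q$. For $f\in S$
it vanishes on $A$, so $Q[f]=0$.

Let $Q_0=Q$. As long as some variable $Y_j$ occurs in $Q_i$, let $Q_{i+1}=\partial Q_i/\partial Y_j$
for the largest such $j$. Since $a<q$ and $q$ is prime, all $Q_i$ are nonzero. After at most
$t(a-1)<q$ steps we reach a nonzero polynomial in $X$ alone. Hence, for each $f\in S$, we can
choose $i$ and $\alpha\in A$ such that
\[
  Q_i[f]=0\qquad\text{and}\qquad Q_{i+1}[f](\alpha)\ne0.
\]
We claim that $f$ is determined by $(i,\alpha,f(\alpha),\dots,f^{(t-1)}(\alpha))$. This gives
$|S|\le q^{t+2}$, a contradiction.

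Suppose that distinct $f,g\in S$ have the same data, and let $\nu$ be the order of vanishing of
$e=f-g$ at $\alpha$. Since $k<q$, we have $t\le\nu<k$, and $e^{(l)}$ has order exactly $\nu-l$ for
all $l<t$. Let $Y_j$ be the variable with $Q_{i+1}=\partial Q_i/\partial Y_j$. Expanding $Q_i$ gives
\[
  0=Q_i[f]-Q_i[g]=\sum_{l\le j}\frac{\partial Q_i}{\partial Y_l}[g]\cdot e^{(l)}+E,
\]
where $E$ is a sum of terms, each divisible by a product of two factors from
$e,e',\dots,e^{(j)}$. The term with $l=j$ has order exactly $\nu-j\ge1$ at $\alpha$. All other
terms have larger order, so the right-hand side is nonzero, which is impossible.
\end{proof}

We can now describe the layout. Let $h\ge2$ be a constant, let $\F$ be the field with $r=q^h$
elements, and let $s=q^{h-1}$. We identify $\F^6$ with $\F_q^{6h}$. Choose pairwise disjoint sets
$A_0,\dots,A_{k-1}\subseteq\F_q$ of size $\lfloor q/k\rfloor$. For $0\le d<k$ and $\alpha\in A_d$,
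let
\[
  m_d=\lceil(d+1)/2\rceil\qquad\text{and}\qquad
  V_\alpha=\{g\in P\mid\deg g\le d\text{ and }(X-\alpha)^{m_d}\text{ divides }g\}.
\]
The regions are the cosets of the spaces $V_\alpha$ in $P$. For a coset $R$ of $V_\alpha$ with
$\alpha\in A_d$, we let
\[
  \pi_R(f)=\big(f^{(m_d)}(\alpha),\dots,f^{(m_d+6h-1)}(\alpha)\big).
\]
Let $\alpha\in A_d$ and $\alpha'\in A_{d'}$ be distinct. Then $V_\alpha\cap V_{\alpha'}=\{0\}$,
because $m_d+m_{d'}>\min\{d,d'\}$. So we have defined a layout of degree $D=q$. Its regions have
size $q^{d+1-m_d}\le q^{k/2}$.

\begin{lemma}\label{lem:layout}
Let $q$ be sufficiently large in terms of $k$ and $h$, and let $2\le H\le q^{1/2+1/(3k)}$ with
$H\le s$. Every set $S\subseteq P$ with $|S|\ge q^{k/2+6h+6}$ fills a block $B$ that contains a
branching tuple $(z_1,\dots,z_H)$ in which each $z_j$ lies in $S$ and has role $j$. The block and
the tuple can be found in time polynomial in $|P|$ and $r$.
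\end{lemma}
\begin{proof}
For $0\le d\le k$, a \emph{$d$-class} is the set of all points with prescribed coefficients in the
degrees $d,\dots,k-1$. Thus the $0$-classes are singletons, $P$ is the only $k$-class, and each
$(d+1)$-class splits into $q$ many $d$-classes. For $d<k$, let $t_d=m_d+6h$, and call a $d$-class
\emph{heavy} if it contains more than $q^{t_d+2}$ points of $S$. Let $\Lambda=q^{1/2+1/k}$.

\begin{claim}
For some $d<k$, there is a $(d+1)$-class that contains at least $\Lambda$ heavy $d$-classes.
\end{claim}
\begin{claimproof}
Suppose not, and let $n_d$ be the largest number of points of $S$ in a $d$-class. Then $n_0\le1$.
Counting the heavy and the other classes separately, and using $m_d\le d/2+1$, we get
\[
  n_{d+1}\le\Lambda n_d+q\cdot q^{t_d+2}\le\Lambda n_d+\Lambda^dq^{6h+4}.
\]
By induction, $n_d\le(d+1)\Lambda^dq^{6h+4}$. So $|S|=n_k\le(k+1)q^{k/2+6h+5}$, which is too small.
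\end{claimproof}

Fix such a $(d+1)$-class $E^+$. For $\alpha\in A_d$ and $u\in\F_q^{m_d}$, let $R(\alpha,u)$ be the
set of all $f\in E^+$ with $(f(\alpha),\dots,f^{(m_d-1)}(\alpha))=u$. Since $m_d\le d+1\le k<q$,
this set is a coset of $V_\alpha$, and hence a region.

Let $E\subseteq E^+$ be a heavy $d$-class. We apply Lemma~\ref{lem:jets} to $S\cap E$, with $A=A_d$
and $t=t_d$, and with a constant $\delta=\delta(k,h)$ that works for all $d$. It says that, on
average over the pairs $(\alpha,u)$, the image of $S\cap E\cap R(\alpha,u)$ under
$\pi_{R(\alpha,u)}$ has density at least $\delta$ in $\F^6$. So this density is at least
$\delta/2$ for at least a $\delta/2$ fraction of the pairs. For large $q$ we have
$r=qs\ge240s/\delta$. By Lemma~\ref{lem:panels}(ii), for at least a $\delta/4$ fraction of the
triples $(\alpha,u,\Gamma)$ with $\Gamma$ a panel, $S\cap E$ fills the block given by
$R(\alpha,u)$ and $\Gamma$.

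Averaging over the heavy classes, we find one block $B\subseteq E^+$ that is filled by $S\cap E$
for at least $\delta\Lambda/4\ge H$ different $d$-classes $E$. Let $E_1,\dots,E_H$ be among them,
and pick $z_j\in S\cap E_j\cap B$ of role $j$. This tuple branches at $d$. To find $B$ and
$E_1,\dots,E_H$, we test all blocks and all classes.
\end{proof}

\subsection{The Lower Bound}
We put the pieces together in a form that gives hardness both of deciding and of finding a
coloring.

\begin{theorem}\label{thm:main}
For every $0<\eps<1/2$, there is a deterministic polynomial-time algorithm that, given a formula
$\varphi$, outputs a graph $G$ and an integer $\ell\ge\max\{2,n^{1/2-\eps},\Delta^{1-\eps}\}$ such
that the following hold.
\begin{enumerate}
\item If $\varphi$ has a good string, then $\chi_c(G)\le2$.
\item From any clique coloring of $G$ with at most $\ell$ colors, one can compute in polynomial
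time a list that contains a good string. In particular, if $\varphi$ has no good string, then
$\chi_c(G)>\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h=c_2+3$, which is an absolute constant, and let $k$ be an even integer with
$\eps k\ge16h+14$. Let $q$ be the smallest prime that is at least $(|\varphi|+1)^{4k^2}$, at least
$c_1$, and large enough for Lemmas~\ref{lem:code} and~\ref{lem:layout}. Then $q$ is polynomial in
$|\varphi|$.

We take the code of Lemma~\ref{lem:code} and the layout of Section~\ref{sec:layout}. We have $D=q$,
$s=q^{c_2+2}$, and $r=qs$. Hence $s>D^2$, $s\ge c_1\tau|\varphi|$, and $r\ge2s$. Let $G$ be the
graph of Proposition~\ref{prop:graph}, and let $\ell=q^{k/2-6h-6}\ge2$. Since $2Drs\le q^{2h+1}$,
\[
  n\le q^{k+2h+1}\qquad\text{and}\qquad\Delta\le q^{k/2+2h+1}.
\]
By the choice of $k$, it follows that
\[
  n^{1/2-\eps}\le q^{k/2+h+1-\eps k}\le\ell
  \qquad\text{and}\qquad
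  \Delta^{1-\eps}\le q^{k/2+2h+1-\eps k/2}\le\ell.
\]

Statement (i) is Proposition~\ref{prop:graph}(i). For (ii), take a clique coloring with at most
$\ell$ colors. Some color appears on a set $S$ of at least $q^k/\ell=q^{k/2+6h+6}$ points.
Lemma~\ref{lem:layout} gives a block that is filled by $S$, together with a branching tuple, which
is decodable. By Proposition~\ref{prop:graph}(ii), the list of this tuple contains a good string.
\end{proof}

\begin{corollary}\label{cor:main}
Let $0<\eps<1/2$.
\begin{enumerate}
\item It is $\Sigma_2^p$-hard, under polynomial-time many-one reductions, to distinguish graphs with
$\chi_c(G)\le2$ from graphs with $\chi_c(G)>\max\{2,n^{1/2-\eps},\Delta^{1-\eps}\}$.
\item Unless $\PP=\NP$, no polynomial-time algorithm finds, for every $2$-clique colorable graph, a
clique coloring with $O(n^{1/2-\eps}+\Delta^{1-\eps})$ colors.
\item Unless $\PP^{\NP}=\Sigma_2^p$, no polynomial-time algorithm with an $\NP$ oracle does so either.
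\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) is immediate from Theorem~\ref{thm:main}. For the other two, suppose that such an
algorithm exists, and apply the theorem with $\eps/2$. Both $n$ and $\Delta$ tend to infinity with
$|\varphi|$, so for long formulas the promised number of colors is at most $\ell$. Run the algorithm
on $G$, stopping it if it exceeds its time bound, and try to compute a list from its output. We
obtain a list with a good string if and only if $\varphi$ has a good string. If
$\varphi=\neg\psi(x)$, we can test the strings on the list in polynomial time and thereby decide
whether $\psi$ is satisfiable. For general $\varphi$, each test is one query to an $\NP$ oracle.
\end{proof}

\section{Hardness up to Polylogarithmic Factors}\label{sec:eth}

The factor $n^\eps$ lost above is a polynomial in $q$, and the proof needs $q$ to be at least a fixed
power of $|P|$. In this section we choose the code and the layout at random. The loss is then
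polynomial in $|\varphi|$ and $\log|P|$, no matter how large $P$ is. Under \ETH{} we can afford to
make $P$ so large that $|\varphi|$ is polylogarithmic in $|P|$.

\begin{lemma}\label{lem:random}
There is an absolute constant $c_3$ and a randomized algorithm that, given a formula $\varphi$ and a
prime $p\ge7$, outputs in time polynomial in $|\varphi|$ and $p$ a graph $G$ with $n\ge p^2$ vertices
such that the following hold.
\begin{enumerate}
\item If $\varphi$ has a good string, then $\chi_c(G)\le2$.
\item With probability at least $3/4$, from every clique coloring of $G$ with at most
$\sqrt n/(|\varphi|\log p)^{c_3}$ colors one can compute in polynomial time a list that contains a
good string.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=\lceil2\log p\rceil+1$, so that $p^2\le2^{\rho-1}$ and $\rho\le p$. Let $M=N(\rho+1)$. Give
each $v\in\F_p^2$ an independent uniformly random label $\lambda(v)\in\F_2^M$. The points are the
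elements of $\F_p^2$, each written together with its label.

\medskip\noindent\emph{The code.}
Let $\gamma_x(v)=\lambda(v)\cdot\mu_\rho(x)$ and $H=\rho M+3$. Given $(z_1,\dots,z_H)$, the decoder
computes
\[
  U=\{w\in\F_2^M\mid\lambda(z_1)\cdot w=\dots=\lambda(z_H)\cdot w\}.
\]
The tuple is decodable if $\dim U\le\rho$, and its list is then given by Lemma~\ref{lem:curve}. For
every choice of labels, this is a code of cost $\tau=(N\log p)^{O(1)}$.

\begin{claim}\label{claim:randomcode}
With probability at least $7/8$, every tuple of $H$ distinct points is decodable.
\end{claim}
\begin{claimproof}
If $\dim U>\rho$, then some $\rho$-dimensional subspace is orthogonal to all $H$ labels. For a fixed
tuple and a fixed subspace, this has probability $2^{-\rho H}$. The union bound gives
$p^{2H}\cdot2^{\rho M}\cdot2^{-\rho H}\le2^{\rho M-H}=1/8$.
\end{claimproof}

\noindent\emph{The layout.}
Let $D=\rho$ and $s=\max\{D^2+1,\,c_1\tau|\varphi|\}$. Let $\F$ be the field whose size $r$ is the
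power of two with $240s\le r<480s$. The regions are the $Dp$ lines of $\F_p^2$ in $D$ fixed
directions. We choose all values $\pi_R(v)\in\F^6$ independently and uniformly at random. Let
$K=Dpr^6+3$.

\begin{claim}\label{claim:randomlayout}
With probability at least $7/8$, every set of at least $K$ points fills some block.
\end{claim}
\begin{claimproof}
Suppose that a set $S$ of $K$ points fills no block. By Lemma~\ref{lem:panels}(ii), for every region
$R$, the set $\pi_R(S\cap R)$ is contained in some $Z_R\subseteq\F^6$ of density $1/2$. Each point lies
in exactly $D$ regions. So for fixed $S$ and fixed sets $Z_R$, this has probability $2^{-DK}$. The
union bound gives $p^{2K}\cdot2^{Dpr^6}\cdot2^{-DK}\le2^{Dpr^6-K}=1/8$.
\end{claimproof}

Let $G$ be the graph of Proposition~\ref{prop:graph}. Then (i) holds for all random choices. Suppose
that the events of both claims occur, and take a clique coloring with at most $p^2/K$ colors. Some color
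appears on a set $S$ of at least $K$ points, and by testing all blocks we find one that $S$ fills. In
this block, pick points $z_1,\dots,z_H\in S$ of roles $1,\dots,H$. They are distinct, so they form a
decodable tuple. By Proposition~\ref{prop:graph}(ii), its list contains a good string. Finally,
$n\le2Drsp^2$ gives
\[
  \frac{p^2}{K}\ge\frac{p}{2Dr^6}\ge\frac{\sqrt n}{2Dr^6\sqrt{2Drs}},
\]
and the last denominator is bounded by a fixed power of $|\varphi|\log p$.
\end{proof}

It remains to choose $p$.

\begin{theorem}\label{thm:eth}
There is a constant $c$ such that, unless the randomized \ETH{} fails, no randomized polynomial-time
algorithm solves either of the following tasks with probability at least $2/3$ for all sufficiently
large $n$.
\begin{enumerate}
\item Given a $2$-clique colorable $n$-vertex graph, find a clique coloring with at most
$\sqrt n/(\log n)^c$ colors.
\item Distinguish $n$-vertex graphs with $\chi_c(G)\le2$ from those with
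$\chi_c(G)>\sqrt n/(\log n)^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi$ be a $3$-CNF formula on $N$ variables without repeated clauses, and let $\varphi=\neg\psi$.
We may assume that $N$ is large, so that $|\varphi|\le N^4$. Choose a prime $p$ between
$2^{\lceil\sqrt N\rceil}$ and $2^{\lceil\sqrt N\rceil+1}$, and let $G$ be the graph of
Lemma~\ref{lem:random}. It is constructed in time $2^{O(\sqrt N)}$. From $n\ge p^2$ we get
$N\le(\log n)^2$, and hence $|\varphi|\log p\le(\log n)^9$. Let $c=9c_3$.

Suppose that there is an algorithm for (i). If $\psi$ is satisfiable, then with probability at least
$1/2$ its output on $G$ yields a list that contains a satisfying assignment. We can check the list, so
repeating this twice decides $\psi$ with error probability at most $1/4$.

Suppose that there is an algorithm for (ii), and reduce its error probability to $1/20$ by repetition.
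If $\psi$ is satisfiable, then $\chi_c(G)\le2$. Otherwise, $\chi_c(G)>\sqrt n/(\log n)^c$ with
probability at least $3/4$. So we decide $\psi$ with error probability less than $1/3$.

In both cases we solve \textsc{$3$-SAT} in time $2^{O(\sqrt N)}$, which contradicts the randomized \ETH.
\end{proof}

\end{document}
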